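\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Riesz--Coxeter products and completely Sidon sets]
{Operator-valued Riesz--Coxeter products with applications to
completely Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator-valued Riesz--Coxeter product is constructed on every Coxeter
group. It shows that the Coxeter generators form a completely Sidon set
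exactly when the Coxeter diagram has finite Lov\'asz number. Consequently a
completely Sidon set need not be a finite union of translates of free sets,
which solves a problem of Pisier. Completely Sidon sets in arbitrary groups
are then characterized by means of one scalar positive definite function.
This yields infinite completely Sidon sets in torsion groups, with constant
arbitrarily close to one, and answers a second question of Pisier.
\end{abstract}

\maketitle

\section*{Introduction}

In 1970 Drury \cite{Dr} proved that the union of two Sidon sets in an Abelian
group is a Sidon set. An operator version of the notion was considered by
Bo\.zejko \cite{Bo}. In the present terminology, a subset $\Lambda$ of a
discrete group $G$ is \emph{completely Sidon} if every bounded function
$\Lambda\to B(H)$ extends to a completely bounded map $C^*(G)\to B(H)$. The
basic examples are the \emph{free sets}, that is, the bases of free subgroups.

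Later Pisier \cite{Pi} extended the theorem of Drury to completely Sidon sets.
He also showed that the sets with constant one come from free sets, by
adjoining the unit and translating. Thus every finite union of translates of
free sets is completely Sidon, and in the Introduction of \cite{Pi} he asked
two questions.
\begin{enumerate}
\item[(I)] Is every completely Sidon set a finite union of translates of free
sets?
\item[(II)] Does a group with an infinite completely Sidon set always contain
a non-Abelian free subgroup?
\end{enumerate}
It is known that a group as in (II) is not amenable \cite{Pi}, and we know of
no further progress on either question. The model for (I) is the classical
problem of decomposing a Sidon set into quasi-independent sets, which Lewko
\cite{Le} has solved positively for Abelian groups of bounded torsion. For
$L$-sets, a larger class defined by the norm of the \emph{reduced}
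$C^*$-algebra, the analogue of (I) was refuted by Fendler \cite{Fe} with the
help of Coxeter generators.

In this paper we answer both (I) and (II) in the negative.

Our starting point is the paper \cite{BGM} of Bo\.zejko, Gal and
M{\l}otkowski. For an element $w$ of a Coxeter group $(W,S)$ let $S_w$ be the
set of generators occurring in a reduced word of $w$. It is proved there that
the \emph{Riesz--Coxeter product}
\[
R_{\B q}(w)=\prod_{s\in S_w}q_s,\qquad 0\le q_s\le1,
\]
is positive definite, and it is deduced that $S$ is a weak Sidon set, i.e.\
that bounded \emph{scalar} functions on $S$ can be interpolated. One may read
$R_{\B q}(w)$ as the probability that $w$ belongs to a random parabolic
subgroup, the generators being admitted independently of each other. We let
the random set of admitted generators change while a word is being read. Each
generator still costs a single factor $1/2$, however often it occurs, but a
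braid relation of length three or more can no longer be read. Therefore the
product may be multiplied by operators which violate these relations
(Theorem~\ref{T:riesz}). In the earlier construction of completely positive
maps on Coxeter groups, due to Bo\.zejko and Speicher \cite{BS}, the braid
relations are assumed.

As a consequence, the completely Sidon constant $C(S)$ of the generators of
any Coxeter group satisfies
\[
\sqrt\vartheta\le C(S)\le2\vartheta,
\]
where $\vartheta$ is the Lov\'asz number of the Coxeter diagram
(Theorem~\ref{T:theta}). If $S$ is infinite and all products $st$, $s\ne t$,
have order three, then $C(S)\le2$, although no translate of a free set contains
two points of $S$. This answers (I).

The existence of a scalar positive definite function which is large on
generators and vanishes on relations turns out to \emph{characterize}
completely Sidon sets (Theorem~\ref{T:scalar}). Using this we find, for every
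prime $p$ and every $\varepsilon>0$, a residually finite $p$-group with an
infinite subset of constant at most $1+\varepsilon$
(Theorem~\ref{T:torsion}). This answers (II). The groups are of the kind
constructed by Osin \cite{Os} and Schlage-Puchta \cite{SP}. The idea of using
random forests in such groups in place of free subgroups is due to Epstein and
Monod \cite{EM}, who applied it to the unitarisability problem.

The material is arranged in six sections.

In Section 1 we collect the facts about completely Sidon sets that we need.

In Section 2 we introduce even elements of a Coxeter group.

In Section 3 we construct the operator-valued Riesz--Coxeter product and
answer (I).

In Section 4 we treat all Coxeter systems, and show that neither power of
$\vartheta$ above can be improved.

In Section 5 we prove the scalar characterization.

In Section 6 we apply it to torsion groups and answer (II).

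\section{Completely Sidon sets}

This section fixes the notation; see \cite{Pi} for the background. All groups
are discrete and all representations are unitary. A \emph{symmetry} is a
self-adjoint unitary operator. Every contraction $z$ is an off-diagonal corner
of the symmetry
\begin{equation}\label{eq:dilation}
\begin{pmatrix}(1-zz^*)^{1/2}&z\\ z^*&-(1-z^*z)^{1/2}\end{pmatrix}.
\end{equation}
Exchanging the columns we make $z$ a diagonal corner of a unitary, which is
again a symmetry if $z=z^*$.

Let $\Lambda$ be a nonempty subset of a group $G$. For a finitely supported
function $a\colon\Lambda\to M_n(\B C)$ put
\[
\|a\|_G=\sup_\pi\Big\|\sum_{s\in\Lambda}a_s\otimes\pi(s)\Big\|,\qquad
\|a\|_{\max}=\sup_z\Big\|\sum_{s\in\Lambda}a_s\otimes z_s\Big\|.
\]
Here $\pi$ runs over the representations of $G$ and $z$ over all families of
contractions on a Hilbert space, or equivalently over all families of
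unitaries. Let $C(\Lambda)\in[1,\infty]$ be the least constant such that
$\|a\|_{\max}\le C(\Lambda)\|a\|_G$ for all $n$ and $a$. The set $\Lambda$ is
\emph{completely Sidon} if $C(\Lambda)<\infty$. The extension and factorization
theorems for completely bounded maps give the following reformulation.

\begin{proposition}[{\cite[Section 2]{Pi}}]\label{P:interpolation}
We have $C(\Lambda)\le C$ if and only if for every family of contractions
$(z_s)_{s\in\Lambda}$ on a Hilbert space $H$ there are a representation $\pi$
of $G$ and contractions $V_1,V_2\colon H\to H_\pi$ such that
$V_2^*\pi(s)V_1=z_s/C$ for $s\in\Lambda$.
\end{proposition}

A function $\varphi\colon G\to B(H)$ is \emph{positive definite} if
\[
\sum_{i,j}\langle\varphi(g_j^{-1}g_i)h_i,h_j\rangle\ge0
\]
for all finite families $g_i\in G$, $h_i\in H$, and \emph{normalised} if
$\varphi(e)=1$. By Naimark's theorem a normalised positive definite function
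is a compression of a representation, so that
\begin{equation}\label{eq:pd}
\Big\|\sum_{s\in\Lambda}a_s\otimes\varphi(s)\Big\|\le\|a\|_G .
\end{equation}
Positive definiteness is preserved under multiplication by a scalar positive
definite function, and under extension by zero from a subgroup.

Clearly $C(\Lambda)$ is the supremum of the constants of the finite subsets of
$\Lambda$. It does not change when $G$ is embedded in a larger group, because
a representation is contained in the restriction of the one induced from it.

Finally, suppose that $E\smallsetminus\{e\}$ is a free set and that $s\ne t$
lie in a translate $gEh$. Then $s^{-1}t$ is conjugate to a nontrivial element
of a free subgroup, hence
\begin{equation}\label{eq:order}
s^{-1}t\ \text{ has infinite order.}
\end{equation}

\section{Even elements of Coxeter groups}

Here we describe the support of our positive definite functions. Let $(W,S)$
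be a Coxeter system, with $S$ nonempty and possibly infinite, and let $m(s,t)$
be the order of $st$. Two generators are \emph{adjacent} if
$3\le m(s,t)\le\infty$; this defines the Coxeter diagram. The set $S_w$ does
not depend on the reduced word of $w$, and $\|w\|=\#S_w$ is the
\emph{colour-length} of \cite{BGM}.

A \emph{braid move} replaces a block $sts\dots$ of $m(s,t)<\infty$ consecutive
letters of a word by the block $tst\dots$ of the same length. We will use the
theorem of Tits \cite[Theorem 3.3.1]{BB}: every reduced word of $w$ can be
obtained from any word representing $w$ by braid moves and deletions of
blocks $ss$.

Forgetting the relations between adjacent generators we get the right-angled
Coxeter group
\[
\wt W=\big\langle S\ \big|\ s^2=e\ \text{for all $s$},\quad
st=ts\ \text{if $m(s,t)=2$}\big\rangle .
\]

Let $\Omega=\{0,1\}^S$, with the uniform product measure. For $s\in S$ let
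$\theta_s\colon\Omega\to\Omega$ change all the coordinates adjacent to $s$ and
no others. In particular the coordinate $s$ is left unchanged. For a word
$\alpha=s_1\dots s_k$ put $\theta_\alpha=\theta_{s_k}\cdots\theta_{s_1}$. The
maps $\theta_s$ are commuting involutions, so $\theta_\alpha$ depends only on
the class of $\alpha$ in $\wt W$. We say that $\alpha$ is \emph{legal at}
$\omega\in\Omega$ if
\[
(\theta_{s_1\dots s_{i-1}}\omega)(s_i)=1\qquad\text{for }1\le i\le k.
\]
These are the rules of the lit-only $\sigma$-game of graph theory, see e.g.\
\cite{Hu}. If $\alpha$ is legal at $\omega$, then the reversed word is legal at
$\theta_\alpha\omega$. If moreover $\alpha'$ is legal at $\theta_\alpha\omega$,
then $\alpha\alpha'$ is legal at $\omega$.

\begin{lemma}\label{L:tits}
Assume that a word $\alpha$ is legal at $\omega$ and represents $w\in W$. Then
every reduced word of $w$ is legal at $\omega$ and is equal to $\alpha$ in
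$\wt W$.
\end{lemma}

\begin{proof}
Deleting a block $ss$ preserves legality, since $\theta_s^2$ is the identity.
If $m(s,t)=2$, then both $st$ and $ts$ are legal at $\omega'$ precisely when
$\omega'(s)=\omega'(t)=1$, and $\theta_{st}=\theta_{ts}$. So replacing $st$ by
$ts$ preserves legality too. Neither operation changes the class in $\wt W$.

If $s$ and $t$ are adjacent, then a legal word has no block $sts$. Indeed, the
coordinate $s$ equals $1$ before and after the first letter, and hence it
equals $0$ after the second one. Thus no other braid move can be applied to a
legal word, and the lemma follows from the theorem of Tits by induction on the
number of operations.
\end{proof}

Call a word \emph{even} if, for every $s$, any two consecutive occurrences of
$s$ are separated by an even number of letters adjacent to $s$. At an
occurrence of $s$, legality requires that $\omega(s)$ plus the number of
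preceding letters adjacent to $s$ be odd. These conditions are consistent if
and only if the word is even, and then they prescribe one coordinate of
$\omega$ for each generator which occurs.

An element $w\in W$ will be called \emph{even} if it has an even reduced word.
By Lemma~\ref{L:tits} all its reduced words are then even and define the same
element of $\wt W$, which we denote by $\wt w$. We have proved the following.

\begin{proposition}\label{P:even}
For $w\in W$ let $\Omega_w$ be the set of those $\omega$ at which some word
representing $w$ is legal. If $w$ is not even, then $\Omega_w$ is empty. If $w$
is even, then $\Omega_w$ has measure $2^{-\|w\|}$, and every legal word
representing $w$ is equal to $\wt w$ in $\wt W$.
\end{proposition}

\begin{example}
In an Abelian Coxeter group all elements are even. In the permutation group
$\mathfrak S_3=\langle s,t\rangle$ the even elements are $e,s,t,st,ts$.
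\end{example}

\section{Operator-valued Riesz--Coxeter products}

We now transfer representations of $\wt W$ to positive definite functions on
its quotient $W$.

\begin{theorem}\label{T:riesz}
Let $\sigma$ be a representation of $\wt W$ on $H$ and let $0\le q_s\le1/2$ for
$s\in S$. Then the function
\[
R_{\B q,\sigma}(w)=
\begin{cases}
\big(\prod_{s\in S_w}q_s\big)\,\sigma(\wt w)&\text{if $w$ is even,}\\
0&\text{otherwise,}
\end{cases}
\]
is normalised and positive definite on $W$.
\end{theorem}

\begin{proof}
Denote by $R$ the function obtained when all $q_s$ equal $1/2$. Then
$R_{\B q,\sigma}=R_{2\B q}R$, and the scalar function $R_{2\B q}$ is positive
definite \cite[Theorem 6.2]{BGM}. So it is enough to consider $R$. Fix a finite
set $A\subset W$ and vectors $h_g\in H$, $g\in A$. Passing to a parabolic
subgroup which contains $A$ we may assume that $S$ is finite.

For two points $y=(g',\omega')$ and $x=(g,\omega)$ of $W\times\Omega$ write
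$y\sim x$ if there is a word $\alpha$ which represents $g'^{-1}g$, is legal at
$\omega'$, and satisfies $\theta_\alpha\omega'=\omega$. Let $c(y,x)$ be the
class of $\alpha$ in $\wt W$. By Proposition~\ref{P:even} it equals
$\wt{g'^{-1}g}$, independently of $\alpha$. Reversing and concatenating words
we see that $\sim$ is an equivalence relation and that
\begin{equation}\label{eq:cocycle}
c(z,y)\,c(y,x)=c(z,x)\qquad\text{whenever }z\sim y\sim x.
\end{equation}
Given $y=(g',\omega')$ and $g$, a point $(g,\omega)$ equivalent to $y$ exists
if and only if $\omega'\in\Omega_{g'^{-1}g}$. It is then unique, because
$\theta_\alpha$ depends only on the class of $\alpha$ in $\wt W$.

Put $h_x=h_g$ for $x=(g,\omega)$. Let $K$ run over the classes of the
restriction of $\sim$ to $A\times\Omega$, and choose $z_K\in K$.
Proposition~\ref{P:even} and \eqref{eq:cocycle} give
\begin{align*}
\sum_{g,g'\in A}\langle R(g'^{-1}g)h_g,h_{g'}\rangle
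&=2^{-\#S}\sum_K\sum_{x,y\in K}\langle\sigma(c(y,x))h_x,h_y\rangle\\
&=2^{-\#S}\sum_K\Big\|\sum_{x\in K}\sigma(c(z_K,x))h_x\Big\|^2\ge0.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{C:large}
Assume that $m(s,t)\ge3$ for all $s\ne t$. Then every family $(z_s)_{s\in S}$
of self-adjoint operators of norm at most $1/2$ extends to a normalised
positive definite function on $W$, and $C(S)\le2$.

If in addition $S$ is infinite and all $m(s,t)$ are finite, then $S$ is a
completely Sidon set which is not contained in a finite union of translates of
free sets.
\end{corollary}

\begin{proof}
Now $\wt W$ is a free product of groups of order two, so arbitrary symmetries
$u_s$ define a representation of it. Generators are even, and
Theorem~\ref{T:riesz} gives a normalised positive definite function equal to
$u_s/2$ at $s$. The first statement follows by dilating $2z_s$ to a symmetry,
and the bound on $C(S)$ follows from \eqref{eq:pd} and \eqref{eq:dilation}. If
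all $m(s,t)$ are finite, then by \eqref{eq:order} a translate of a free set
contains at most one point of $S$.
\end{proof}

Thus the answer to (I) is negative. It stays negative if one only asks that
every finite subset of a completely Sidon set have a fixed proportion of its
points in one translate of a free set.

\section{Coxeter generators and the Lov\'asz number}

It remains to measure the effect of commuting generators. For a finite
nonempty $T\subset S$ let $\vartheta(T)$ be the infimum of the numbers $k>0$
for which there are unit vectors $\psi$ and $v_s$, $s\in T$, in a real Hilbert
space such that
\begin{equation}\label{eq:lovasz}
v_s\perp v_t\ \text{ if }m(s,t)=2,\qquad
\langle v_s,\psi\rangle^2\ge1/k\ \text{ for all }s\in T.
\end{equation}
This is the Lov\'asz number \cite{Lo} of the Coxeter diagram of $T$, with the
labels ignored. We put $\vartheta(S)=\sup_T\vartheta(T)$.

\begin{theorem}\label{T:theta}
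For every Coxeter system $(W,S)$ we have
\[
\sqrt{\vartheta(S)}\le C(S)\le2\vartheta(S),
\]
and $C(S)\le\vartheta(S)$ if $W$ is right-angled. In particular, $S$ is
completely Sidon if and only if $\vartheta(S)<\infty$.
\end{theorem}

The use of anticommuting symmetries to produce vectors as in
\eqref{eq:lovasz} is known in quantum information theory, see \cite{HO,BH}.

\begin{proof}
By Section 1 we may assume that $S$ is finite.

Take vectors satisfying \eqref{eq:lovasz} and complexify the space. Let $P_s$
be the orthogonal projection onto $\B Cv_s$ and let
$p_s=\langle v_s,\psi\rangle^2$. Given contractions $z_s$ on $H$, let $u_s$ be
the symmetry \eqref{eq:dilation} associated with the contraction $z_s/(kp_s)$.
The operators
\[
\sigma_\pm(s)=(1-P_s)\otimes1\pm P_s\otimes u_s
\]
are symmetries. If $m(s,t)=2$, then $P_sP_t=0$, so $\sigma_\pm(s)$ commutes
with $\sigma_\pm(t)$. We obtain two representations $\sigma_\pm$ of $\wt W$.
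Apply Theorem~\ref{T:riesz} with all $q_s=1/2$ and compress to
$\psi\otimes(H\oplus H)$. This gives normalised positive definite functions
$\varphi_\pm$ on $W$ with
\[
\varphi_\pm(s)=\tfrac12(1-p_s\pm p_su_s).
\]
Since $z_s/k$ is a corner of $p_su_s=\varphi_+(s)-\varphi_-(s)$, inequality
\eqref{eq:pd} yields $\|\sum a_s\otimes z_s\|\le2k\|a\|_W$. If $W=\wt W$, we
compress $\sigma_\pm$ themselves and the factor $2$ disappears.

For the lower bound let $C=C(S)$, and let $\gamma_s\in M_d(\B C)$ be pairwise
anticommuting symmetries. By Proposition~\ref{P:interpolation} we can write
$\gamma_s/C=V_2^*\pi(s)V_1$. The unit vector
$\eta=d^{-1/2}\sum_ie_i\otimes e_i$ is fixed by each
$\overline{\gamma_s}\otimes\gamma_s$. Put
\[
D_s=\overline{\gamma_s}\otimes\pi(s),\qquad\xi_i=(1\otimes V_i)\eta .
\]
Then $\|\xi_i\|\le1$ and $\langle D_s\xi_1,\xi_2\rangle=1/C$. If $m(s,t)=2$,
then the symmetries $D_s$ and $D_t$ anticommute, whence
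$\operatorname{Re}\langle D_s\xi_1,D_t\xi_1\rangle=0$. Therefore the vectors
$v_s=D_s\xi_1/\|\xi_1\|$ and $\psi=\xi_2/\|\xi_2\|$ satisfy \eqref{eq:lovasz}
with $k=C^2$, for the real part of the inner product.
\end{proof}

For right-angled groups both bounds are attained.

\begin{example}
Let $W=(\B Z/2)^n$, so that $\vartheta(S)=n$. Let $\lambda$ be the left regular
representation. The contractions $V_1h=\delta_e\otimes h$ and
$V_2h=n^{-1/2}\sum_s\delta_s\otimes z_s^*h$ satisfy
$V_2^*(\lambda(s)\otimes1)V_1=z_s/\sqrt n$. Hence $C(S)=\sqrt{\vartheta(S)}$.
\end{example}

\begin{example}
Let $W$ be the direct product of $k$ copies of the infinite free product
$\B Z/2*\B Z/2*\cdots$, the $i$-th copy having generators
$s_{i,1},s_{i,2},\dots$. Here $\vartheta(S)=k$, and we claim that $C(S)=k$.

Take an $n\times n$ Hadamard matrix $(\epsilon_{bc})$. Among tensor products of
Pauli matrices choose symmetries $u_{i,b}$, for $i\le k$ and $b\le n$, such
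that $u_{i,b}u_{j,c}=\epsilon_{bc}u_{j,c}u_{i,b}$ when $i<j$. Let $a$ take the
value $u_{i,b}/n$ at $s_{i,b}$ for $b\le n$, and zero elsewhere. Testing with
the matrices $\overline{u_{i,b}}$ we get $\|a\|_{\max}\ge k$. For a
representation $\pi$ of $W$ put $D_{i,b}=u_{i,b}\otimes\pi(s_{i,b})$ and
$T_i=n^{-1}\sum_bD_{i,b}$. The $T_i$ are self-adjoint contractions, and for
$i<j$
\[
\|T_iT_j\|=n^{-2}\Big\|\sum_{b,c}D_{j,c}\,\epsilon_{bc}\,D_{i,b}\Big\|
\le n^{-1/2},
\]
the sum being a product of a row, a matrix and a column, each of norm
$\sqrt n$. Expanding $(T_1+\dots+T_k)^l$ we obtain
$\|a\|_W^l\le k+k^ln^{-1/2}$. The claim follows by letting $n$, and then $l$,
tend to infinity.
\end{example}

Recall that $\Lambda$ is an \emph{$L$-set} if $\|\sum a_s\otimes\lambda(s)\|$
is bounded by a constant times
$\max\{\|\sum a_sa_s^*\|^{1/2},\|\sum a_s^*a_s\|^{1/2}\}$. The next example
shows that the properties established in \cite{Fe} and \cite{BGM}, even taken
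together, do not make a set completely Sidon.

\begin{example}
For arbitrarily large $d$ there is a finite $d$-regular graph without triangles
whose eigenvalues are all at least $-2\sqrt d$, namely a non-bipartite
Ramanujan graph of large girth \cite{LPS}. Let $S$ be the vertex set of a
disjoint union of such graphs with $d\to\infty$. Put $m(s,t)=2$ on the edges
and $m(s,t)=\infty$ for all other pairs $s\ne t$.

Suppose that \eqref{eq:lovasz} holds on one of the graphs, with $n$ vertices.
After changes of signs, $v_s=c_s\psi+y_s$ with $y_s\perp\psi$ and
$c_s\ge k^{-1/2}$. Summing $\langle y_s,y_t\rangle=-c_sc_t$ over the ordered
edges gives $-2n\sqrt d\le-nd/k$, that is, $k\ge\sqrt d/2$. Hence $S$ is not
completely Sidon.

On the other hand, $S$ is a weak Sidon set by \cite[Theorem 8.1]{BGM}. Let
$Q_s$ be the projection onto the closed span of those $\delta_w$ for which $sw$
is shorter than $w$. The generators which shorten a given element generate a
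finite group, so here there are at most two of them, and $\sum Q_s\le2$. The
decomposition $\lambda(s)=\lambda(s)Q_s+Q_s\lambda(s)$ now shows that $S$ is an
$L$-set with constant $2\sqrt2$, as in \cite{Fe}.
\end{example}

\section{A scalar characterization of completely Sidon sets}

Theorem~\ref{T:riesz} rests on a scalar quantity, the probability that a word
is legal, which vanishes on the unwanted relations. In this section we show
that a function of this kind is both necessary and sufficient, in any group.

Let $\Lambda\subset G\smallsetminus\{e\}$ be nonempty. We may assume that
$\Lambda$ generates $G$. Let $F$ be the free group with basis
$(x_s)_{s\in\Lambda}$, let $\kappa\colon F\to G$ send $x_s$ to $s$, and let
$N=\ker\kappa$. We write $|w|$ for the word length on $F$, and
$\deg\colon F\to\B Z$ for the homomorphism with $\deg x_s=1$. A normalised
positive definite function $f\colon F\to\B C$ will be called
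\emph{separating} if it vanishes on $N\smallsetminus\{e\}$. Put
\[
\beta(\Lambda)=\sup\Big\{\inf_{s\in\Lambda}|f(x_s)|\ :\
f\text{ is separating}\Big\}.
\]

\begin{theorem}\label{T:scalar}
The set $\Lambda$ is completely Sidon if and only if
$\beta=\beta(\Lambda)$ is positive. More precisely,
\[
\frac1{4\beta}\le C(\Lambda)\le\frac3{\beta^3},
\qquad\text{and}\qquad
C(\Lambda)\le\frac1{2\beta^2-1}\quad\text{if }\ 2\beta^2>1.
\]
\end{theorem}

The role of Theorem~\ref{T:riesz} is taken by the following lemma. Passing to a
square, as we do here, is a device which appears in other forms in \cite{Dr}
and \cite{Pi}.

\begin{lemma}\label{L:push}
Let $f$ be separating. Then $\sum_{\kappa(w)=g}|f(w)|^2\le1$ for every
$g\in G$. If $\varphi\colon F\to B(H)$ is normalised and positive definite,
then so is the function on $G$ given by
\[
\Phi(g)=\sum_{\kappa(w)=g}|f(w)|^2\varphi(w).
\]
\end{lemma}

\begin{proof}
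Write $f(w)=\langle\rho(w)\xi,\xi\rangle$ with a representation $\rho$ of $F$.
As $N$ is normal, for each $w\in F$ the vectors $\rho(nw)\xi$, $n\in N$, are
orthonormal. The first statement is Bessel's inequality. Clearly $\Phi(e)=1$.

By Naimark's theorem we may assume that $\varphi$ is a representation. Fix
$w_1,\dots,w_k\in F$ and $h_1,\dots,h_k\in H$, and for $n\in N$ put
\[
\xi_{n,i}=\rho(nw_i)\xi,\qquad\eta_{n,i}=\xi_{n,i}\otimes\varphi(nw_i)h_i .
\]
Each of these two families is a union of $k$ bounded orthogonal systems. Hence
\[
\langle A\delta_{n,i},\delta_{m,j}\rangle=\langle\xi_{n,i},\xi_{m,j}\rangle,
\qquad
\langle B\delta_{n,i},\delta_{m,j}\rangle=\langle\eta_{n,i},\eta_{m,j}\rangle
\]
define bounded positive operators $A,B$ on $\ell^2(N)\otimes\B C^k$. They
commute with the left translations by $N$. The commutant of these translations
is the algebra of $k\times k$ matrices over the right von Neumann algebra of
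$N$, and $\tau(T)=\sum_j\langle T\delta_{e,j},\delta_{e,j}\rangle$ is a
positive trace on it. Thus $\tau(BA)=\tau(A^{1/2}BA^{1/2})\ge0$. On the other
hand,
\begin{align*}
\tau(BA)
&=\sum_{i,j}\sum_{n\in N}\overline{\langle\xi_{n,i},\xi_{e,j}\rangle}\,
  \langle\eta_{n,i},\eta_{e,j}\rangle\\
&=\sum_{i,j}\sum_{n\in N}|f(w_j^{-1}nw_i)|^2
  \langle\varphi(w_j^{-1}nw_i)h_i,h_j\rangle\\
&=\sum_{i,j}\big\langle\Phi\big(\kappa(w_j)^{-1}\kappa(w_i)\big)h_i,h_j
  \big\rangle.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:scalar}]
We begin with the upper bounds. Let $0<b<\beta$ and choose a separating $f$
with $|f(x_s)|\ge b$ for all $s$.

Any unitaries $u_s$ define a representation $u$ of $F$. For $\varphi=u$ the
function of Lemma~\ref{L:push} satisfies
$\|\Phi(s)-u_s\|\le2(1-|f(x_s)|^2)\le2(1-b^2)$. By \eqref{eq:pd},
\[
\|a\|_{\max}\le\|a\|_G+2(1-b^2)\|a\|_{\max},
\]
which proves the last inequality of the theorem.

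Next, given contractions $z_s$, choose unitaries $u_s$ having
$b^2|f(x_s)|^{-2}z_s$ as a corner. For $0<r<1$ the function $r^{|w|}$ is
positive definite on $F$ by Haagerup's theorem \cite{Ha}. So for $|\zeta|=1$ we
can apply Lemma~\ref{L:push} to $\varphi(w)=r^{|w|}\zeta^{\deg w}u(w)$; call
the result $\Phi_\zeta$. Apart from $x_s$, every element of degree one in
$\kappa^{-1}(s)$ has length at least three. Integrating with respect to the
Haar probability measure of the circle we get
\[
\int\overline\zeta\,\Phi_\zeta(s)\,d\zeta=r|f(x_s)|^2u_s+E_s,
\qquad\|E_s\|\le r^3 .
\]
Now apply \eqref{eq:pd} to each $\Phi_\zeta$, pass to the corner and take the
supremum over $z$. This gives
\[
rb^2\|a\|_{\max}\le\|a\|_G+r^3\|a\|_{\max}.
\]
For $r=b/\sqrt3$ we have $rb^2-r^3\ge b^3/3$, and so $C(\Lambda)\le3/b^3$.

Conversely, assume that $C=C(\Lambda)$ is finite. Let $M$ be a normal subgroup
of finite index in $F$, let $u$ be the representation of $F$ by left
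translations on $\ell^2(F/M)$, and let
$\eta=[F:M]^{-1/2}\sum_{g\in F/M}\delta_g\otimes\delta_g$. By
Proposition~\ref{P:interpolation} we can write $u(x_s)/C=V_2^*\pi(s)V_1$.
With $\lambda$ denoting the regular representation of $\B Z$, define
\[
\rho(w)=u(w)\otimes\pi(\kappa(w))\otimes\lambda(\deg w),\qquad
\xi=\sum_{i=1}^2(1\otimes V_i)\eta\otimes\delta_i,
\]
and $h_M(w)=\langle\rho(w)\xi,\xi\rangle$. This function is positive definite
and bounded by $2$, and
\[
h_M(x_s)=\big\langle(u(x_s)\otimes V_2^*\pi(s)V_1)\eta,\eta\big\rangle=1/C.
\]
For $n\in N$ we have
\[
\rho(n)\xi=\sum_{i=1}^2(1\otimes V_i\otimes1)
\big((u(n)\otimes1)\eta\otimes\delta_{i+\deg n}\big),
\]
and the vectors $(u(n)\otimes1)\eta$ are orthonormal as long as the elements
$n$ are distinct modulo $M$. Therefore, if $c\colon N\to\B C$ has finite
support which maps injectively to $F/M$, then
\[
\sum_{n,m\in N}h_M(m^{-1}n)c_n\overline{c_m}
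=\Big\|\sum_{n\in N}c_n\rho(n)\xi\Big\|^2\le4\sum_{n\in N}|c_n|^2 .
\]
Let $h$ be a pointwise cluster point of the net $(h_M)$, the subgroups being
ordered by reverse inclusion. As $F$ is residually finite, $h$ satisfies the
last inequality for all finitely supported $c$. In other words, $4\delta_e-h$
is positive definite on $N$. Hence
\[
f=\tfrac14\big(h+(4\delta_e-h)\B 1_N\big)
\]
is positive definite on $F$. It coincides with $\delta_e$ on $N$, and
$f(x_s)=1/(4C)$ because $x_s\notin N$. Thus $\beta\ge1/(4C)$.
\end{proof}

\begin{remark}
A separating function for a subset of $\Lambda$, extended by zero, is
separating for $\Lambda$, and separating functions form a convex set. It
follows that $1/\beta$ is subadditive on disjoint sets. In this way
Theorem~\ref{T:scalar} also recovers Pisier's union theorem.
\end{remark}

\section{Torsion groups}

Our last aim is to construct separating functions for groups defined by high
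powers. Once more the value at $w$ comes from the probability that $w$ is
equivalent to $e$ under a random equivalence relation. The dimension count
\eqref{eq:dim} below is the one behind the results of \cite{Os} and \cite{SP}
on the rank gradient.

\begin{proposition}\label{P:powers}
Let $F$ be a free group with basis $X$ and let $p$ be a prime. Let
$w_1,w_2,\ldots\in F$, and let $m_1,m_2,\dots$ be powers of $p$ with
$\sum_i1/m_i\le\delta$. Denote by $N$ the intersection of all normal subgroups
of $F$ of finite $p$-power index which contain every $w_i^{m_i}$. Then there is
a normalised positive definite function $f\colon F\to[0,1]$ which vanishes on
$N\smallsetminus\{e\}$ and satisfies $f(x)\ge1-\delta$ for all $x\in X$.
\end{proposition}

\begin{proof}
First assume that $X$ is finite. Let $L$ be the normal closure of the elements
$w_i^{m_i}$, and define
\[
M_0=F,\qquad M_{j+1}=[M_j,M_j]\,M_j^p\,L .
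\]
These are decreasing normal subgroups of finite $p$-power index containing $L$.
In a finite $p$-quotient of $F/L$ their images are the iterated Frattini
subgroups, which are eventually trivial. Hence $N=\bigcap_jM_j$.

Fix $j$ and put $Q=F/M_j$. Consider the graph with vertex set $Q$ and edge set
$Q\times X$, where the edge $(g,x)$ leads from $g$ to $gx$. An element
$w\in M_j$ labels a closed path starting at the unit. Let
$c(w)\in\B F_p^{Q\times X}$ count, with signs and modulo $p$, the passages of
this path through each edge. The map $c$ is a homomorphism, and $c(vwv^{-1})$
is the left translate of $c(w)$ by $v$. Consequently $B=c(M_{j+1})$ is the
linear span of the translates of the vectors $c(w_i^{m_i})$.

The order $o_i$ of $w_i$ in $Q$ divides $m_i$. If $o_i<m_i$, then
$c(w_i^{m_i})=(m_i/o_i)\,c(w_i^{o_i})=0$. If $o_i=m_i$, then $c(w_i^{m_i})$,
being invariant under $w_i$, has at most $\#Q/m_i$ translates. Thus
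\begin{equation}\label{eq:dim}
\dim B\le\delta\,\#Q .
\end{equation}
The coordinate functionals span the dual of $B$. Selecting a basis from them
we get a set $D\subset Q\times X$ of at most $\delta\,\#Q$ edges which meets
the support of every nonzero vector of $B$.

For $w\in F$ let $f_j(w)$ be the proportion of those $g\in Q$ for which the
path starting at $g$ and labelled by the reduced word of $w$ avoids $D$.
Clearly $f_j(e)=1$ and $f_j(x)\ge1-\delta$ for $x\in X$. For $g\in Q$ let
$\mathcal T_g$ be the forest obtained from the Cayley tree of $F$ by removing
the edges $(v,x)$ with $(gv,x)\in D$. Since $g\mapsto gv$ permutes $Q$, the
number $f_j(v^{-1}w)$ is the proportion of those $g$ for which $v$ and $w$ lie
in the same component of $\mathcal T_g$. The indicator of an equivalence
relation is a positive definite kernel, so $f_j$ is positive definite.

Let $w\in N\smallsetminus\{e\}$. Among the nonempty blocks of consecutive
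letters of its reduced word choose a shortest one, $v$, which belongs to $N$.
The proper prefixes of $v$, including the empty one, are distinct modulo $N$,
and hence modulo $M_j$ for all large $j$. For such $j$ the closed path labelled
by $v$ does not backtrack and repeats no vertex before its end, so it passes
through each of its edges just once. Thus $c(v)\ne0$, and $c(v)\in B$ because
$v\in M_{j+1}$. Every translate of $c(v)$ is then a nonzero vector of $B$, so
every path labelled by $v$ meets $D$. It follows that $f_j(w)=0$ for all large
$j$. Any pointwise cluster point of $(f_j)$ has the required properties.

Now let $X$ be arbitrary. For a finite $Y\subset X$ let $r\colon F\to F_Y$ be
the retraction onto the subgroup generated by $Y$ which kills
$X\smallsetminus Y$. Let $N_Y$ and $f_Y$ be given by the first part of the
proof for the group $F_Y$, the elements $r(w_i)$ and the same exponents. From
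the definition of $N$ we have $r(N)\subset N_Y$, and so $N\cap F_Y\subset N_Y$.
Therefore $f_Y$, extended by zero to $F$, vanishes on $N\smallsetminus\{e\}$.
It remains to take a pointwise cluster point of the net $(f_Y)$.
\end{proof}

\begin{theorem}\label{T:torsion}
For every prime $p$ and every $\varepsilon>0$ there are a countable residually
finite group $G$, in which the order of every element is a power of $p$, and an
infinite set $\Lambda\subset G$ such that
\[
C(\Lambda)\le1+\varepsilon .
\]
In particular, a group with an infinite completely Sidon set need not contain
any nontrivial free subgroup.
\end{theorem}

\begin{proof}
Choose $0<\delta<1$ with $2(1-\delta)^2-1\ge1/(1+\varepsilon)$. Let $X$ be
countably infinite, let $w_1,w_2,\dots$ list all the elements of $F$, and take
powers $m_i$ of $p$ with $\sum1/m_i\le\delta$. Let $N$ and $f$ be as in
Proposition~\ref{P:powers}. By construction $G=F/N$ is a residually finite
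$p$-group. Let $\Lambda$ be the image of $X$ in $G$.

We have $f(x)^2>1/2$ for $x\in X$. Hence $x\notin N$. Moreover the elements of
$X$ are distinct modulo $N$, since by Bessel's inequality, as in
Lemma~\ref{L:push}, the sum of $f^2$ over a coset of $N$ is at most one. So
$\Lambda$ is an infinite subset of $G\smallsetminus\{e\}$, and $f$ is a
separating function for it. Thus $\beta(\Lambda)\ge1-\delta$, and the last
inequality of Theorem~\ref{T:scalar} completes the proof.
\end{proof}

One cannot take $\varepsilon=0$, by Pisier's description of the sets with
constant one.

\begin{remark}
Wilson \cite{Wi} proved that every countable residually finite torsion group
embeds in a residually finite torsion group with two generators. As
$C(\Lambda)$ is unchanged by embeddings, (II) has a negative answer also among
finitely generated residually finite groups.

Torsion is not essential either. The group $F/[N,N]$ is torsion-free \cite{Hi}.
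It has an Abelian normal subgroup with torsion quotient, so it contains no
non-Abelian free group. Every representation of $G$ lifts to it, and hence the
image of $X$ in it has constant at most $1+\varepsilon$.
\end{remark}

The condition $\sum1/m_i<\infty$ makes our exponents unbounded, and we do not
know whether this can be avoided.

\begin{problem}
Do the free generators of the free Burnside group of infinite rank and large
odd exponent $n$ form a completely Sidon set? Equivalently, is there a positive
definite function on the free group of infinite rank which is bounded away from
zero on the basis and vanishes on all nontrivial products of $n$-th powers?
\end{problem}

\end{document}
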